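\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
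\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{$p$-adic quotient sets of generic linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanna asked for which primes $p$ the quotient set of an integer linear recurrence is dense in $\Q_p$. We show that for almost every characteristic polynomial of large degree, and for all nonzero initial values, the sequence itself is dense in $\Z_p$ for a set of primes of upper density close to $1$. In particular, it has a $p$-adic zero and its quotient set is dense in $\Q_p$. No unproved hypothesis is used. The main obstacle is the possible abundance of primes of Wieferich type. We meet it with two results: recurrences of large order are equidistributed modulo any fixed power of most primes, and very few polynomials have many Wieferich primes of large depth.
\end{abstract}

\maketitle

\section{Introduction}

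To a set $A\subseteq\Z$ one attaches its \emph{quotient set} $R(A)=\{a/a' : a,a'\in A,\ a'\neq0\}$. We write $\nu_p$ for the $p$-adic valuation, $\Z_p$ for the $p$-adic integers and $\Q_p$ for their field of fractions. After Garcia and Luca \cite{GL} had treated the Fibonacci numbers, Garcia, Hong, Luca, Pinsker, Sanna, Schechter and Starr \cite{G7} began a systematic study of the sets $A$ for which $R(A)$ is dense in $\Q_p$. Second-order recurrences are a main theme of their work. They show, for instance, that the quotients of the Lucas numbers are dense in $\Q_p$ exactly when $p$ is odd and divides a Lucas number. By a theorem of Lagarias \cite{Lagarias}, these primes have density $2/3$. Sanna \cite[Question~1.3]{Sanna} asked what happens for an arbitrary integer linear recurrence.

The known positive answers for infinitely many $p$ depend on some special feature of the sequence, such as a vanishing term or a repeated characteristic root \cite{Sanna,AB1,AB2}. The same is true of results on the closely related $p$-adic zeros, which come from twisted rational zeros \cite{Trib,TRZ,Bacik}. For a typical recurrence of order at least three, as far as we know, the existence of infinitely many suitable primes was open even under the generalized Riemann hypothesis (GRH).

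There are two difficulties. First, $p$ has to divide a term of the sequence. Roskam \cite{Roskam} obtained a positive density of such primes from a generalization of Artin's conjecture. J\"arviniemi \cite{Jarviniemi} proved under GRH that they have lower density at least $1/(d-1)$ when the characteristic polynomial has Galois group $S_d$. Second, a zero modulo $p$ has to be lifted to a $p$-adic zero, and this can fail at primes of Wieferich type. For a general integer base, even the infinitude of non-Wieferich primes is known only under the $abc$ conjecture \cite{Silverman}; see \cite{BLP} for a Tribonacci analogue. The base $2$ has very recently been settled \cite{NW1,NW2}, by way of special congruences for harmonic sums.

We overcome both difficulties for almost all recurrences of large order. Our main result, Theorem~\ref{T:Main}, concerns the monic integer polynomials of degree $d\geq d_0(\eps)$ with Galois group $S_d$ and coefficients bounded by $H$. There are about $(2H)^d$ of them. \emph{For all but $O(H^{\eps d})$ of these polynomials, every nonzero integer sequence that satisfies the associated recurrence is dense in $\Z_p$, and so has a dense quotient set in $\Q_p$, for a set of primes $p$ of upper density at least $1-\eps$.}

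Section~\ref{S:Prelim} fixes notation and defines the depth of a prime, which extends the exponent of $p$ in $2^{p-1}-1$. In Section~\ref{S:Recurrences} we deduce Theorem~\ref{T:Main} from two further results. Theorem~\ref{T:Lift} applies to every polynomial of large degree with Galois group $S_d$. It gives equidistribution modulo $p^w$ for most primes, and denseness in $\Z_p$ for those among them whose depth is at most $w$. Theorem~\ref{T:Depth} shows that few polynomials have a positive proportion of primes of large depth. The section ends with some open problems.

Section~\ref{S:Orders} gives a lower bound for the order of an algebraic number in a residue field of large degree. The bound is a fixed power of the size of the field, and not merely of its characteristic. Section~\ref{S:Sums} contains an estimate for exponential sums in Galois rings, obtained by the method of Bourgain, Glibichuk and Konyagin. These are combined in Section~\ref{S:ProofLift} to prove Theorem~\ref{T:Lift}. Finally, Section~\ref{S:ProofDepth} proves Theorem~\ref{T:Depth} by means of an interpolation determinant that sees many polynomials and many primes at once.

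\section{Preliminaries}\label{S:Prelim}

Let $f=x^d+c_1x^{d-1}+\cdots+c_d\in\Z[x]$. Its \emph{height} is $\max|c_i|$. We call $f$ \emph{generic} if $d\geq5$ and its Galois group is $S_d$. A \emph{solution} of $f$ is a sequence of integers $(u_n)_{n\geq0}$, not identically zero, such that
\[
u_{n+d}+c_1u_{n+d-1}+\cdots+c_du_n=0\qquad(n\geq0).
\]
If $f$ is generic and $\alpha$ is a root of $f$, then every solution has the form
\begin{equation}\label{eq:trace}
u_n=\Tr_{\Q(\alpha)/\Q}(a\alpha^n),\qquad a\in\Q(\alpha)^\times,
\end{equation}
because the trace form is nondegenerate. Densities of sets of primes are natural densities relative to the set of all primes. We write $\Phi_\ell$ for the $\ell$th cyclotomic polynomial and $\phi$ for Euler's function.

\begin{lemma}\label{L:Dense}
If $A\subseteq\Z$ is dense in $\Z_p$, then $R(A)$ is dense in $\Q_p$.
\end{lemma}

\begin{proof}
Write a given element of $\Q_p$ as $b/p^k$ with $b\in\Z_p$ and $k\geq0$, and approximate $b$ and $p^k$ by elements of $A$.
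\end{proof}

\begin{lemma}\label{L:Indep}
Let $\alpha_1,\ldots,\alpha_d$ be the roots of a generic polynomial and let $k_i\in\Z$. If $\alpha_1^{k_1}\cdots\alpha_d^{k_d}$ is a root of unity, then $k_1=\cdots=k_d$.
\end{lemma}

\begin{proof}
Suppose that $k_1\neq k_2$. Divide the product by its image under the transposition $(1\,2)$. This shows that $\alpha_1/\alpha_2$ is a root of unity, and so is each of its conjugates $\alpha_i/\alpha_j$. Some power of $\alpha_1$ is therefore rational, which is impossible since $S_d$ is not solvable.
\end{proof}

Let $f$ be generic. A prime $p$ is \emph{regular} for $f$ if $p>d$ and $p\nmid f(0)f(1)\disc f$. The roots of $f$ in $\overline{\Q}_p$ are then units in an unramified extension of $\Q_p$, so we can write
\[
\alpha_i=\omega_i\exp\lambda_i,\qquad \lambda_i=\log_p\alpha_i\equiv0\pmod p,
\]
where $\omega_i$ is a root of unity of order prime to $p$. The \emph{depth} of $p$ is
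\[
w_f(p)=\min_{i\neq j}\nu_p(\lambda_i-\lambda_j)=\min_{i\neq j}\nu_p\big((\alpha_i/\alpha_j)^{p^{d!}-1}-1\big).
\]
It is a positive integer, finite by Lemma~\ref{L:Indep}. For $(x-1)(x-2)$ the same formula gives $\nu_p(2^{p-1}-1)$, so the primes of depth at least $2$ are the analogues of Wieferich primes. Let $\Fr$ be the Frobenius automorphism of the maximal unramified extension of $\Q_p$.

\begin{lemma}\label{L:Frob}
Let $p$ be regular for $f$, with $w_f(p)\geq w$. Put $\lambda_0=d^{-1}\log_pf(0)$ and $\tau_p=\exp((p-1)\lambda_0)\in\Z_p$. Then
\[
\alpha_i^p\equiv\tau_p\Fr(\alpha_i)\pmod{p^w}\qquad(1\leq i\leq d).
\]
\end{lemma}

\begin{proof}
The mean of the $\lambda_i$ is $\lambda_0\in p\Z_p$, so $\lambda_i\equiv\Fr(\lambda_i)\equiv\lambda_0\pmod{p^w}$. Since $\Fr(\omega_i)=\omega_i^p$, we have $\alpha_i^p/\Fr(\alpha_i)=\exp(p\lambda_i-\Fr(\lambda_i))\equiv\tau_p\pmod{p^w}$.
\end{proof}

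The point of this lemma is that $\tau_p$ depends only on the degree and the constant term of $f$.

Given $0<\kappa<1$, call $\sigma\in S_d$ \emph{$\kappa$-good} if it has a cycle whose length $\ell$ satisfies $\ell\geq\kappa d$ and $\phi(\ell)\geq\kappa\ell$, and does not divide the length of any other cycle of $\sigma$.

\begin{lemma}\label{L:Perm}
If $d$ is large in terms of $\kappa$, then the proportion of $\kappa$-good permutations in $S_d$ is at least $1-4\kappa$.
\end{lemma}

\begin{proof}
For a random permutation, the length $\ell$ of the cycle containing $1$ is uniform on $\{1,\ldots,d\}$. Thus $\ell<\kappa d$ with probability at most $\kappa$. The mean of $\ell/\phi(\ell)$ is at most $\sum_k\mu(k)^2/(k\phi(k))<2$, so $\phi(\ell)<\kappa\ell$ with probability at most $2\kappa$. Given the cycle containing $1$, the rest of the permutation is uniformly distributed, and the expected number of its cycles of length $j\ell$ is at most $1/(j\ell)$. If $\ell\geq\kappa d$, the sum of these expectations is at most $(1+\log d)/(\kappa d)$, which is below $\kappa$ for large $d$.
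\end{proof}

\section{Higher-order recurrences}\label{S:Recurrences}

\begin{theorem}\label{T:Main}
For each $\eps>0$ there is a $d_0$ such that the following holds for all $d\geq d_0$ and $H\geq1$. With at most $O_{d,\eps}(H^{\eps d})$ exceptions, each generic polynomial $f$ of degree $d$ and height at most $H$ has this property: for every solution $(u_n)$ of $f$, the primes $p$ for which $\{u_n:n\geq0\}$ is dense in $\Z_p$ have upper density at least $1-\eps$.
\end{theorem}

Bhargava \cite{Bhargava} proved that only $O_d(H^{d-1})$ monic integer polynomials of degree $d$ and height at most $H$ have a Galois group other than $S_d$. Together with Lemma~\ref{L:Dense}, this gives a statistical answer to Sanna's question.

\begin{corollary}
Let $\eps>0$ and let $d$ be large in terms of $\eps$. For all but $O_{d,\eps}(H^{d-1})$ monic integer polynomials of degree $d$ and height at most $H$, the quotient set of every solution is dense in $\Q_p$ for a set of primes of upper density at least $1-\eps$.
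\end{corollary}

For Lucas sequences of the second kind, \cite[Theorem~5.2]{G7} reduces the question to whether $p$ divides a term. There is no such reduction in general.

\begin{example}
Let $u_n=2^n-1094$ and $p=1093$. Then $p\mid u_0$. Since $p$ is a Wieferich prime, $2^n\equiv1\pmod p$ implies $2^n\equiv1\pmod{p^2}$, so $p^2$ divides no term. The valuations of the quotients lie in $\{-1,0,1\}$, and the quotient set is not dense in $\Q_p$.
\end{example}

We cannot show that primes of depth at least $2$ are rare. We therefore allow a large but bounded depth, and pay for it by solving congruences modulo a correspondingly high power of $p$.

\begin{theorem}\label{T:Lift}
For each $0<\eps<1$ and each integer $w\geq1$ there is a $d_1$ with the following property. For every generic $f$ of degree $d\geq d_1$ there is a set $\cP_f$ of regular primes, of lower density at least $1-\eps$, such that each solution $(u_n)$ of $f$ satisfies the following for all but finitely many $p\in\cP_f$.
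\begin{enumerate}
\item For each $b\in\Z$, the set of $n$ with $u_n\equiv b\pmod{p^w}$ has density between $(1-1/p)p^{-w}$ and $(1+1/p)p^{-w}$.
\item If $w_f(p)\leq w$, then $\{u_n:n\geq0\}$ is dense in $\Z_p$.
\end{enumerate}
\end{theorem}

In particular, for large $d$ the prime divisors of $(u_n)$ have lower density at least $1-\eps$. This may be compared with the bound $1/(d-1)$ of \cite{Jarviniemi}, which assumes GRH but holds for all $d\geq3$.

\begin{theorem}\label{T:Depth}
Let $0<\eps<1$, let $w\geq1$ be an integer, and let $d\geq\max\{5,4/\eps\}$. The number of generic polynomials $f$ of degree $d$ and height at most $H$ for which the primes with $w_f(p)\geq w$ have lower density at least $\eps$ is
\[
O_{d,w,\eps}\big(H^{1+6144\,d/(w\eps^2)}\big).
\]
\end{theorem}

What matters here is that the exponent is linear in $d$. This lets us choose $w$ before $d$. The proofs of Theorems~\ref{T:Lift} and~\ref{T:Depth} occupy the remaining sections.

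\begin{proof}[Proof of Theorem~\ref{T:Main}]
We may assume that $\eps<1$. Choose an integer $w\geq49152/\eps^3$. Let $d\geq8/\eps$ be large enough for Theorem~\ref{T:Lift} to apply with the parameters $\eps/2$ and $w$. Apply Theorem~\ref{T:Depth} with the same parameters. The exponent of $H$ is at most $1+\eps d/2\leq\eps d$. Hence, for all but $O(H^{\eps d})$ generic polynomials, the primes with $w_f(p)<w$ have upper density at least $1-\eps/2$. Those among them that lie in $\cP_f$ have upper density at least $1-\eps$, and Theorem~\ref{T:Lift}(b) applies to all but finitely many of these.
\end{proof}

Our method has three limitations. It does not identify the exceptional polynomials, it gives upper rather than lower density, and the value of $d_0$ is very large. We expect that none of these reflects the truth.

\begin{problem}
Does Theorem~\ref{T:Main} hold with no exceptional polynomials, and with lower density in place of upper density?
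\end{problem}

\begin{problem}
Is the quotient set of a typical recurrence of order three dense in $\Q_p$ for infinitely many $p$?
\end{problem}

\section{Multiplicative orders}\label{S:Orders}

The classical counting argument shows that a fixed integer $a\geq2$ has order at most $y$ modulo $O(y^2)$ primes; see \cite{EM}. In residue fields of degree $\ell$, that argument still gives orders of only about a fixed power of $p$; see \cite{JOrders} and \cite{Gras} for the number field setting. We need a fixed power of $p^\ell$. To get it we replace a product by a determinant, whose nonvanishing comes from the following weak form of Philippon's zero estimate \cite{Philippon}; see also \cite[Chapter~5]{Waldschmidt}.

\begin{lemma}[Philippon]\label{L:Zero}
For each $r\geq1$ there is a constant $C_r$ with the following property. Let $\Sigma\subset(\C^\times)^r$ be a finite set containing the identity, and let $D\geq1$. Suppose that a nonzero polynomial of degree at most $D$ in each variable vanishes at all products of $r$ elements of $\Sigma$. Then there is a proper connected algebraic subgroup of $(\C^\times)^r$ such that $\Sigma$ meets at most $C_rD^r$ of its cosets.
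\end{lemma}

For a field automorphism $\sigma$ and $m=\sum m_iX^i\in\Z[X]$, write $\gamma^{m(\sigma)}=\prod(\sigma^i\gamma)^{m_i}$.

\begin{theorem}\label{T:Order}
Let $L\subset\C$ be a finite Galois extension of $\Q$, let $\sigma\in\Gal(L/\Q)$, and let $\gamma\in L^\times$. Suppose that $\gamma^{m(\sigma)}=1$ if and only if $\Phi_\ell\mid m$. Then for $y\geq1$ there are $O_{L,\sigma,\gamma}(y^{2/\phi(\ell)})$ unramified primes $\fp$ of $L$ with Frobenius $\sigma$ modulo which $\gamma$ is a unit of order at most $y$.
\end{theorem}

\begin{proof}
Put $r=\phi(\ell)$ and $\Lambda=\Z[X]/(\Phi_\ell)$. Identify $\Lambda$ with $\Z^r$ by the basis $1,X,\ldots,X^{r-1}$, and write $\gamma^m$ for $\gamma^{m(\sigma)}$ when $m\in\Lambda$. Define a homomorphism
\[
\pi:\Lambda\to(\C^\times)^r,\qquad \pi(m)=(\gamma^m,\gamma^{Xm},\ldots,\gamma^{X^{r-1}m}).
\]
The monomial with exponent vector $e\in\Z^r=\Lambda$ takes the value $\gamma^{em}$ at $\pi(m)$. A proper algebraic subgroup lies in the kernel of a monomial with $e\neq0$. Since $\Lambda$ is a domain, $\pi$ is injective modulo every such subgroup.

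Let $D=\lceil(2y)^{1/r}\rceil$ and $N=D^r$, so that $N\geq2y$. Apply Lemma~\ref{L:Zero} to $\Sigma=\pi(\{0,\ldots,B-1\}^r)$, where $B=O(D)$ and $B^r>C_rD^r$. It shows that no nonzero polynomial of degree less than $D$ in each variable vanishes on $\pi(\{0,\ldots,rB\}^r)$. Hence there are $m_1,\ldots,m_N\in\{0,\ldots,rB\}^r$ for which the square matrix
\[
\big(\gamma^{em_k}\big),\qquad 1\leq k\leq N,\quad e\in\{0,\ldots,D-1\}^r,
\]
is nonsingular. The coordinates of $em_k$ are $O(D^2)$. Fix a positive integer $b$ such that $b\gamma$ and $b/\gamma$ are algebraic integers. After multiplication by a suitable power $b^{O(D^2)}$, the entries are algebraic integers whose conjugates have size at most $\exp(O(D^2))$. The determinant $\Delta\neq0$ of the scaled matrix satisfies
\[
\log|N_{L/\Q}\Delta|\ll ND^2+N\log N\ll ND^2.
\]

Let $\fp\nmid b$ be one of the primes to be counted, lying above $p$. Then $\gamma^m\equiv\gamma^{m(p)}$ and $\gamma^{em}\equiv(\gamma^m)^{e(p)}$ modulo $\fp$. The first congruence shows that $\gamma^{m_k}$ takes at most $y$ values modulo $\fp$. The second shows that this value determines the $k$th row modulo $\fp$. By subtracting congruent rows we find that $\fp$ divides $\Delta$ at least $N-y\geq N/2$ times. There are therefore $O(D^2)=O(y^{2/r})$ such primes.
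\end{proof}

\section{Exponential sums}\label{S:Sums}

The next theorem is in substance a special case of Bourgain's work on finite commutative rings \cite{Bourgain}, which extends \cite{BGK}. We need the saving to be uniform in the degree of the residue field, so we include a proof. It follows the treatment of prime fields in \cite[Chapter~4]{TV} and uses the device of ``good multipliers'' from sum-product theory; compare \cite{Tao}.

We use three standard facts about nonempty finite subsets of an abelian group \cite[Chapters~2 and~6]{TV}. Here $K\geq2$, and the implied constants are absolute.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $a_1-a_2=a_3-a_4$ has at least $|\Gamma|^3/K$ solutions in $\Gamma$, then some $B\subseteq\Gamma$ has $|B|\geq K^{-O(1)}|\Gamma|$ and $|B-B|\leq K^{O(1)}|B|$.
\item (Pl\"unnecke--Ruzsa) If $|B-B|\leq K|B|$, then $|mB-nB|\leq K^{O(m+n)}|B|$.
\item (Ruzsa covering) If $|Y+B|\leq M|B|$, then $Y$ is covered by at most $M$ translates of $B-B$.
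\end{itemize}

\begin{theorem}\label{T:Sums}
For each $0<\kappa<1$ and each integer $V\geq1$ there are $\eta>0$ and $q_0$ with the following property. Let $\cO$ be the ring of integers of an unramified extension of $\Q_p$ with residue field $\F_q$, where $q\geq q_0$, and let $\cR=\cO/p^V\cO$. Let $G\leq\cR^\times$ be a subgroup with $|G|\geq q^\kappa$ that injects into $\F_q^\times$. Suppose that each proper subfield of $\F_q$ contains at most $q^{\kappa/2}$ elements of the image of $G$. Then
\[
\Big|\sum_{g\in G}\chi(g)\Big|\leq q^{-\eta}|G|
\]
for every nontrivial additive character $\chi$ of $\cR$.
\end{theorem}

\begin{proof}
The additive characters of $\cR$ are $x\mapsto\psi(\xi x)$ for $\xi\in\cR$, where $\psi(x)=\exp(2\pi i\Tr(x)/p^V)$. Put $S(\xi)=|G|^{-1}\sum_{g\in G}\psi(\xi g)$. Distinct elements of $G$ differ by a unit. Expanding the square therefore shows that
\begin{equation}\label{eq:parseval}
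\text{the mean of $|S|^2$ on any coset of a nonzero ideal of $\cR$ is $1/|G|$.}
\end{equation}
Let $J$ be an integer that is large in terms of $\kappa$ and $V$, let $\eta=2^{-J-1}/J$, and let $q$ be large in terms of $J$. Put $K=q^{(V+5)/J}$. Suppose, for a contradiction, that $|S(\xi_0)|>q^{-\eta}$ for some $\xi_0\neq0$.

\medskip\noindent\textbf{Step 1}:
Put $\rho_0=q^{-\eta}$ and $\rho_{j+1}=\rho_j^2/2$, so that $\rho_J\geq q^{-1/J}$. The sets $\Gamma_j=\{\xi:|S(\xi)|\geq\rho_j\}$ are nested and $G$-invariant. They contain $G\xi_0$, which has $|G|$ elements. As $|\Gamma_J|\leq q^V$, some $j<J$ has $|\Gamma_{j+1}|\leq q^{V/J}|\Gamma_j|$. Write $\Gamma=\Gamma_j$ and $\rho=\rho_j$.

For suitable complex numbers $z_\xi$ of modulus $1$ we have
\[
\rho|\Gamma|\leq\frac1{|G|}\sum_{g\in G}\sum_{\xi\in\Gamma}z_\xi\psi(\xi g).
\]
By the Cauchy--Schwarz inequality, $\sum_{\xi,\xi'\in\Gamma}|S(\xi-\xi')|\geq\rho^2|\Gamma|^2$. Thus $\xi-\xi'\in\Gamma_{j+1}$ for at least $\rho^2|\Gamma|^2/2$ pairs. The equation $a_1-a_2=a_3-a_4$ then has at least $\rho^4|\Gamma|^4/(4|\Gamma_{j+1}|)\geq|\Gamma|^3/K$ solutions in $\Gamma$. Let $B\subseteq\Gamma$ be given by the Balog--Szemer\'edi--Gowers theorem, and put $D=B-B$.

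\medskip\noindent\textbf{Step 2}:
Define the \emph{cost} $c(x)$ of $x\in\cR$ to be the least $c\geq0$ such that $xD$ is covered by at most $K^c$ translates of $D$. Then $c(0)=c(1)=0$. Since $D+D$ is covered by $K^{O(1)}$ translates of $D$,
\[
c(xy)\leq c(x)+c(y),\qquad c(x\pm y)\leq c(x)+c(y)+O(1).
\]
Moreover,
\begin{equation}\label{eq:cost}
|B+xB|\leq|D+xB|\leq|D+xD|\leq K^{c(x)+O(1)}|B|.
\end{equation}
If $x$ is a unit, then $|x^{-1}D+B|=|D+xB|$, so the covering lemma gives $c(x^{-1})\leq c(x)+O(1)$.

The sets $gB$, for $g\in G$, all lie in $\Gamma$. The Cauchy--Schwarz inequality gives $\sum_{g\in G}|B\cap gB|\geq|G||B|^2/|\Gamma|$. Hence at least $K^{-O(1)}|G|$ elements $g\in G$ satisfy $|B\cap gB|\geq K^{-O(1)}|B|$. For such a $g$, the set $B_1=B\cap gB$ has $|gD+B_1|\leq|D+B|\leq K^{O(1)}|B_1|$, and so $c(g)=O(1)$. As $J$ is large, there are more than $q^{\kappa/2}$ of these $g$.

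\medskip\noindent\textbf{Step 3}:
We claim that every element of $\cR$ has cost $O_{\kappa,V}(1)$, uniformly in $J$. Let $Y_0\subseteq\F_q$ consist of $0$, $1$ and the residues of the elements $g$ just found. It lies in no proper subfield. Given $Y_i\supseteq Y_0$, let
\[
Q_i=\Big\{\frac{y_1-y_2}{y_3-y_4}:y_1,y_2,y_3,y_4\in Y_i,\ y_3\neq y_4\Big\}\supseteq Y_i.
\]
If $Q_i$ is closed under addition and multiplication, then it is a field, and so $Q_i=\F_q$. Otherwise choose $x\notin Q_i$ that is a sum or a product of two elements of $Q_i$, and put $Y_{i+1}=Y_i+xY_i$. Then $|Y_{i+1}|=|Y_i|^2$. The second case can occur at most $\log_2(2/\kappa)$ times. By the rules of Step~2, each $t\in\F_q$ therefore has a lift $y(t)\in\cR$ of cost $O_\kappa(1)$. This proves the claim if $V=1$.

Let $V\geq2$. The elements $y(t)+y(t')-y(t+t')$ lie in $p\cR$. If they all lay in $p^2\cR$, then $y$ would be additive modulo $p^2$, and $py(1)$ would lie in $p^2\cR$. This is false, as $y(1)$ is a unit. So one of these elements, say $z$, generates $p\cR$. Every element of $\cR$ has the form $\sum_{i<V}y(t_i)z^i$, and the claim follows.

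\medskip\noindent\textbf{Step 4}:
By \eqref{eq:cost} and the Cauchy--Schwarz inequality, for each $x\in\cR$ the equation
\[
b_1=b_2+x(b_3-b_4)
\]
has at least $K^{-O_{\kappa,V}(1)}|B|^3$ solutions in $B$. Now average over $x$. The solutions with $b_3=b_4$ number $|B|^2$. If $b_3\neq b_4$, then the right side is uniformly distributed on a coset of a nonzero ideal. By \eqref{eq:parseval}, it lies in $\Gamma$ with probability at most $\rho^{-2}/|G|$. Thus
\[
K^{-O_{\kappa,V}(1)}\leq\frac1{|B|}+\frac{\rho^{-2}}{|G|}\leq\frac{K^{O(1)}}{|G|}.
\]
This says that $q^\kappa\leq K^{O_{\kappa,V}(1)}$, which is false for large $J$.
\end{proof}

\section{Proof of Theorem \ref{T:Lift}}\label{S:ProofLift}

We restrict $n$ to a progression on which only one irreducible factor of $f$ modulo $p$ moves. The use of Frobenius to find convenient progressions goes back at least to \cite{Roskam,Jarviniemi}.

\medskip\noindent\textbf{Step 1}:
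Put $V=2w+1$ and $\kappa=\eps/4$. Let $\eta$ be given by Theorem~\ref{T:Sums} for the parameters $\kappa/3$ and $V$. Take $d$ so large that Lemma~\ref{L:Perm} applies, $\kappa d\geq2$, and $\eta\kappa d\geq V+2$. Let $L$ be the splitting field of $f$.

For each $\kappa$-good $\sigma\in\Gal(L/\Q)=S_d$, fix a cycle as in the definition. Let $\ell$ be its length and let $\alpha_1$ be a root in it. Put
\[
g(X)=\frac{X^{d!}-1}{\Phi_\ell(X)},\qquad \gamma=\alpha_1^{g(\sigma)}.
\]
Then $\gamma^{\Phi_\ell(\sigma)}=1$. Suppose that $\Phi_\ell\nmid m$, and write $gm\equiv\sum_{i<\ell}k_iX^i\pmod{X^\ell-1}$. The polynomial $gm$ does not vanish at a primitive $\ell$th root of unity, so the $k_i$ are not all equal. By Lemma~\ref{L:Indep}, $\gamma^{m(\sigma)}=\prod_{i<\ell}(\sigma^i\alpha_1)^{k_i}\neq1$. Thus Theorem~\ref{T:Order} applies to $\gamma$.

Let $\cP_f$ be the set of regular primes $p$ lying below a prime $\fp$ of $L$ whose Frobenius $\sigma$ is $\kappa$-good and modulo which the corresponding $\gamma$ has order at least $p^{\phi(\ell)/3}$. By Theorem~\ref{T:Order} with $y=x^{\phi(\ell)/3}$, the condition on the order excludes $O_f(x^{2/3})$ primes up to $x$. Lemma~\ref{L:Perm} and Chebotarev's theorem show that $\cP_f$ has lower density at least $1-\eps$.

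\medskip\noindent\textbf{Step 2}:
Fix a solution, written as in \eqref{eq:trace}, and let $p\in\cP_f$ be large in terms of $f$ and $a$. Then $a$ and $\alpha$ are units of
\[
\cA=\Z_p[x]/(f)=\cO_1\times\cdots\times\cO_s.
\]
Here $\cO_j$ is the ring of integers of the unramified extension of $\Q_p$ of degree $\ell_j$, and $\ell_1=\ell,\ell_2,\ldots,\ell_s$ are the cycle lengths of $\sigma$. We have $u_n=\Tr(a\alpha^n)$, where $\Tr$ is now the sum of the traces of the factors.

Let $k=p^{V-1}g(p)$. For $j\geq2$ we have $\ell\nmid\ell_j$, so $X^{\ell_j}-1$ divides $g$. Hence
\begin{equation}\label{eq:others}
\alpha^k\equiv1\pmod{p^V}\quad\text{in $\cO_j$, for all $j\geq2$.}
\end{equation}
Let $G$ be the group generated by $\alpha^k$ in $\cR=\cO_1/p^V\cO_1$. The integer $k\Phi_\ell(p)=p^{V-1}(p^{d!}-1)$ annihilates $\cR^\times$, so $|G|$ divides $\Phi_\ell(p)$ and is prime to $p$. Thus $G$ injects into $\F_q^\times$, where $q=p^\ell$. Since $\gamma\equiv\alpha_1^{g(p)}\pmod\fp$, the order of $G$ is that of $\gamma$ modulo $\fp$. So $|G|\geq q^{\kappa/3}$.

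The number of elements of the image of $G$ in a proper subfield $\F_{p^{\ell'}}$ divides $\gcd(\Phi_\ell(p),p^{\ell'}-1)$. This in turn divides the nonzero resultant of $\Phi_\ell$ and $X^{\ell'}-1$, so it is $O_d(1)$. Theorem~\ref{T:Sums} now bounds the mean on $G$ of every nontrivial additive character of $\cR$ by $p^{-\eta\ell}\leq p^{-V-2}$. Fourier inversion gives the following statement.

\begin{itemize}
\item[$(*)$] If $\Psi:\cR\to M$ is a surjective homomorphism of additive groups and $|M|\leq p^{V+1}$, then $\Psi$ takes each value on a proportion of $G$ that lies between $(1-1/p)/|M|$ and $(1+1/p)/|M|$.
\end{itemize}

\medskip\noindent\textbf{Step 3}:
Fix $n\geq0$. By \eqref{eq:others}, as $m$ varies, $u_{n+km}$ modulo $p^V$ is a constant plus $\Psi(\alpha^{km})$, where $\Psi(x)=\Tr_{\cO_1/\Z_p}(a\alpha^nx)$. This map is onto $\Z/p^V\Z$ because $\cO_1$ is unramified. By $(*)$, each residue modulo $p^V$ occurs on the progression $n+km$ with density between $(1-1/p)p^{-V}$ and $(1+1/p)p^{-V}$. Averaging over $0\leq n<k$ and reducing modulo $p^w$ proves (a).

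\medskip\noindent\textbf{Step 4}:
Suppose now that $v=w_f(p)\leq w$, and let $\lambda=\log_p\alpha\in p\cA$. By the definition of the depth,
\[
\lambda=\lambda_0+p^v\mu,\qquad \lambda_0\in p\Z_p,\quad \mu\in\cA,\quad \mu\notin\Z_p+p\cA.
\]
Let $\mu_1$ be the image of $\mu$ in $\cO_1/p\cO_1$. If $\mu_1\in\F_p$, we add a multiple of $p^v$ to $\lambda_0$ so as to make $\mu_1=0$. Put $u_n^*=\Tr(a\mu\alpha^n)$. We claim that for every $b\in\Z_p$ there are $n_1,n_2\geq0$ with
\begin{equation}\label{eq:two}
u_{n_1}\equiv u_{n_2}\equiv b\pmod{p^V},\qquad u_{n_1}^*\not\equiv u_{n_2}^*\pmod p.
\end{equation}

First suppose that $\mu_1\notin\F_p$. The map
\[
\cR\to\Z/p^V\Z\times\Z/p\Z,\qquad x\mapsto\big(\Tr_{\cO_1/\Z_p}(ax),\ \Tr_{\cO_1/\Z_p}(a\mu x)\big),
\]
is surjective modulo $p$, since $a$ and $a\mu_1$ are linearly independent over $\F_p$. It is therefore surjective. By \eqref{eq:others} and $(*)$, the pair $(u_{km},u_{km}^*)$ takes every value in $\Z/p^V\Z\times\Z/p\Z$. This gives \eqref{eq:two}.

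Next suppose that $\mu_1=0$. By \eqref{eq:others}, $u^*$ is constant modulo $p$ on each progression $n+km$. By Step~3, $u$ takes the value $b$ modulo $p^V$ on each of them. It is therefore enough to show that $u^*$ is not constant modulo $p$. We have
\[
u_{n+1}^*-u_n^*=\Tr\big(a\mu(\alpha-1)\alpha^n\big).
\]
Here $a\mu(\alpha-1)$ is nonzero in $\cA/p\cA$, because $p\nmid f(1)$. The powers of $\alpha$ span $\cA/p\cA$ and the trace form on it is nondegenerate, so some difference is nonzero modulo $p$. This proves the claim.

\medskip\noindent\textbf{Step 5}:
Let $b\in\Z_p$ and put $Q=p^{d!}-1$, so that $\alpha^Q=\exp(Q\lambda)$. For $n\geq0$ define
\[
\Theta_n(z)=\Tr\big(a\alpha^n\exp(zQ\lambda)\big).
\]
This is a power series whose coefficients lie in $\Z_p$ and tend to $0$. It satisfies $\Theta_n(m)=u_{n+Qm}$ for integers $m\geq0$, and
\[
\Theta_n'(0)=Q(\lambda_0u_n+p^vu_n^*).
\]
By \eqref{eq:two}, $\Theta_{n_1}'(0)-\Theta_{n_2}'(0)$ has valuation exactly $v$. So for one $n\in\{n_1,n_2\}$ we have
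\[
\nu_p(\Theta_n'(0))\leq w,\qquad \nu_p(\Theta_n(0)-b)\geq2w+1.
\]
Hensel's lemma gives a $z\in\Z_p$ with $\Theta_n(z)=b$. Approximating $z$ by nonnegative integers shows that $b$ is in the closure of the sequence. This proves (b). \qed

\section{Proof of Theorem \ref{T:Depth}}\label{S:ProofDepth}

We prove a general statement about pairs of algebraic integers that are related by Frobenius to high precision. The tools are an interpolation determinant in the sense of Laurent \cite{Laurent} and a Wronskian zero estimate of classical type. As in Gallagher's larger sieve \cite{Gallagher} and in arithmetic algebraicity theorems such as \cite{Bost}, each prime gives a small gain, and the divergence of $\sum(\log p)/p$ makes the total large. Below, $h(\cdot)$ is the absolute logarithmic Weil height.

\begin{proposition}\label{P:Pairs}
Let $L$ be a number field and let $S$ be a finite set of pairs $(\alpha,\beta)$ of nonzero algebraic integers in $L$. Suppose that the first coordinates are distinct, that the second coordinates are distinct, and that $h(\alpha)\leq h$ for every pair, where $h\geq0$. Let $w\geq1$ be an integer, and fix $\tau_p\in\Z_p$ for each prime $p$. Let $\theta_p(\alpha,\beta)$ be the proportion of embeddings $\iota:L\to\overline{\Q}_p$ for which
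\begin{equation}\label{eq:deep}
\iota(\alpha)^p\equiv\tau_p\,\iota(\beta)\pmod{p^w}.
\end{equation}
Suppose that $0<\delta\leq1$ and that every pair in $S$ satisfies
\begin{equation}\label{eq:hyp}
\liminf_{x\to\infty}\frac1x\sum_{p\leq x}\theta_p(\alpha,\beta)\log p\geq\delta.
\end{equation}
Then
\[
|S|\leq80w^2\exp\Big(\frac{384h}{w\delta^2}+\frac{1536}{\delta^2}\Big).
\]
\end{proposition}

Steps 1 to 4 prove the proposition, and Step 5 deduces Theorem~\ref{T:Depth} from it.

\medskip\noindent\textbf{Step 1}:
Let $T=\lfloor(|S|/10w^2)^{1/3}\rfloor$. We may assume that $T\geq2$ and $\log T\geq4/\delta$, since otherwise the bound is immediate. Then
\begin{equation}\label{eq:T}
10w^2T^3\leq|S|\leq80w^2T^3.
\end{equation}
Let $n$ be an integer that tends to infinity while everything else stays fixed, and put $I=\lfloor n/(2wT)\rfloor$. Consider the monomials $s^aX^jt^e$, with nonnegative exponents, such that
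\begin{equation}\label{eq:monomials}
e<n,\qquad a+\frac{Te}{n}<2T,\qquad j+\frac{wTe}{n}<2wT.
\end{equation}
Let $N$ be their number. Each $e<n$ occurs in at least $wT^2$ and at most $4wT^2$ of them, so $wT^2n\leq N\leq4wT^2n$.

Form a matrix with a row for each monomial and a column for each triple $(\alpha,\beta,i)$, where $(\alpha,\beta)\in S$ and $0\leq i<I$. The entry is the coefficient of $y^i$ in the series obtained from the monomial by the substitution
\begin{equation}\label{eq:subst}
s=\beta,\qquad t=\alpha(1+y),\qquad X=\log(1+y).
\end{equation}

We claim that the rows are linearly independent for large $n$. Embed $L$ in $\C$. If the claim fails, then some nonzero complex linear combination $P(s,t,X)$ of the monomials becomes $O(y^I)$ under \eqref{eq:subst} for every pair in $S$. Let $\mathcal V$ be the complex vector space spanned by the entire functions
\[
z\mapsto P(c,e^z,z+c'),\qquad c,c'\in\C.
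\]
The degrees of $P$ in $s$ and $X$ are less than $2T$ and $2wT$. Expanding in powers of $c$ and $c'$ shows that $r=\dim\mathcal V\leq4wT^2$.

The Wronskian $W\neq0$ of a basis of $\mathcal V$ has the form $\sum_{k=0}^{rn}W_k(z)e^{kz}$ with polynomials $W_k$. Since $\mathcal V$ is invariant under $z\mapsto z+2\pi\sqrt{-1}$, this translation multiplies $W$ by a constant. It then multiplies each $W_k$ by the same constant, which forces every $W_k$ to be constant. Thus $W$ is a nonzero polynomial in $e^z$ of degree at most $rn$.

The $\beta$ are distinct, so $P(\beta,t,X)$ is the zero polynomial for fewer than $2T$ pairs. For any other pair, $P(\beta,e^z,z-\log\alpha)$ is a nonzero element of $\mathcal V$ that vanishes to order at least $I$ at $z=\log\alpha$. Including it in the basis, we see that $W$ vanishes there to order at least $I-r$. Since the $\alpha$ are distinct,
\[
(|S|-2T)(I-4wT^2)\leq4wT^2n.
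\]
For large $n$ this gives $|S|-2T\leq(8+o(1))w^2T^3$, contrary to \eqref{eq:T}. The claim follows.

\medskip\noindent\textbf{Step 2}:
Choose $N$ columns that form a nonsingular submatrix. Its entries are
\[
\beta^a\alpha^e\cdot[y^i]\,(1+y)^e\log^j(1+y).
\]
Multiply each of them by $\operatorname{lcm}(1,\ldots,I)^{2wT}$, which is at most $3^n$ for large $n$. They become algebraic integers. Let $\Delta\neq0$ be the resulting determinant.

On the circle $|y|=1/2$ we have $|\log(1+y)|<1$, so Cauchy's inequality gives
\[
\big|[y^i]\,(1+y)^e\log^j(1+y)\big|\leq2^I(3/2)^n\leq3^n.
\]
Under a complex embedding of $L$, the scaled entries of a column are therefore $O(9^n\max\{1,|\alpha|\}^n)$, with a constant independent of $n$. Expand the determinant and average over the embeddings. Since $\log N!=O(N\log n)$ and $\log9<3$, for large $n$ we get
\begin{equation}\label{eq:upper}
\frac{\log|N_{L/\Q}\Delta|}{[L:\Q]}\leq Nn(h+3).
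\end{equation}

\medskip\noindent\textbf{Step 3}:
Let $p$ be a prime with $n/T<p\leq n$, and let $\iota:L\to\overline{\Q}_p$ be an embedding. Note that $p>I\geq w$ for large $n$. Call a chosen column \emph{special} if its pair satisfies \eqref{eq:deep}, and let $\theta(p,\iota)N$ be the number of special columns. Put
\[
E(X)=\sum_{k<w}\frac{(pX)^k}{k!},\qquad U=t^p-\tau_p\,s\,E(X)\in\Z_p[s,t,X].
\]
Modulo $y^I$, the series $Z=\log(1+y)$ has coefficients in $\Z_p$, and
\[
(1+y)^p=\sum_{k<I}\frac{(pZ)^k}{k!}\equiv E(Z)\pmod{p^w}.
\]
For a special column, \eqref{eq:deep} now shows that the substitution \eqref{eq:subst}, followed by $\iota$, turns $U$ into a series that is divisible by $p^w$ modulo $y^I$.

Define the \emph{level} of the monomial $s^aX^jt^e$ to be $l=\lfloor e/p\rfloor$, and replace this monomial by
\[
s^aX^jt^{e-lp}U^l.
\]
The new polynomial is the old monomial plus a $\Z_p$-linear combination of monomials
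\[
s^{a+k}X^{j+k'}t^{e-kp},\qquad 1\leq k\leq l,\quad 0\leq k'\leq wk.
\]
These satisfy \eqref{eq:monomials}, because $Tp\geq n$. The replacement is thus a unitriangular row operation, and it does not change $\iota(\Delta)$. Afterwards all entries are still integral. An entry in a row of level $l$ and a special column is divisible by $p^{wl}$.

Write $\theta=\theta(p,\iota)$ and $l_0=\lfloor\theta n/(8p)\rfloor$. The number of rows of level less than $l_0$ is at most
\[
4wT^2pl_0\leq4Npl_0/n\leq\theta N/2.
\]
So each term in the expansion of the determinant matches at least $\theta N/2$ special columns with rows of level at least $l_0$. Therefore
\begin{equation}\label{eq:lower}
\nu_p(\iota(\Delta))\geq\frac{wl_0\theta N}2\geq wN\Big(\frac{\theta(p,\iota)^2\,n}{16p}-\frac12\Big).
\end{equation}

\medskip\noindent\textbf{Step 4}:
Let $\mathbb E_\iota$ denote the mean over the embeddings $\iota:L\to\overline{\Q}_p$. The left side of \eqref{eq:upper} equals $\sum_p\mathbb E_\iota\,\nu_p(\iota(\Delta))\log p$, and every term of this sum is nonnegative. Combining \eqref{eq:upper} and \eqref{eq:lower} with $\sum_{p\leq n}\log p\leq2n$, we obtain
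\begin{equation}\label{eq:key}
\frac w{16}\sum_{n/T<p\leq n}\frac{\log p}p\,\mathbb E_\iota\,\theta(p,\iota)^2\leq h+3+w\leq h+4w.
\end{equation}

By \eqref{eq:hyp}, the prime number theorem and partial summation, each pair in $S$ satisfies
\[
\sum_{n/T<p\leq n}\frac{\log p}p\,\theta_p(\alpha,\beta)\geq\delta\log T-1-o(1)\geq\frac\delta2\log T
\]
for large $n$. The same bound holds with $\mathbb E_\iota\,\theta(p,\iota)$ in place of $\theta_p(\alpha,\beta)$, since the former is the mean of the latter over the chosen columns. Also $\sum_{n/T<p\leq n}(\log p)/p\leq2\log T$ for large $n$. By the Cauchy--Schwarz inequality, the sum in \eqref{eq:key} is at least $\delta^2(\log T)/8$. Hence
\[
\log T\leq\frac{128h}{w\delta^2}+\frac{512}{\delta^2},
\]
and Proposition~\ref{P:Pairs} follows from \eqref{eq:T}.

\medskip\noindent\textbf{Step 5}:
Consider the polynomials counted in Theorem~\ref{T:Depth} that have a given constant term $c\neq0$. For each such $f$, choose two distinct roots $\alpha,\beta$. Let $S$ be the set of these pairs, and let $L$ be the compositum of the splitting fields. Distinct irreducible polynomials have no common root, so the distinctness hypotheses of Proposition~\ref{P:Pairs} hold. The Mahler measure of $f$ is at most $(d+1)H$, so we may take
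\[
h=\frac{\log((d+1)H)}d.
\]
For $p>d$ with $p\nmid c$, let $\tau_p$ be as in Lemma~\ref{L:Frob}; it is the same for all of our polynomials. For the other primes put $\tau_p=1$.

Fix one of the polynomials $f$, with its pair $(\alpha,\beta)$. A random permutation has one fixed point on average. By Chebotarev's theorem, the primes modulo which $f$ has more than $d/2$ roots have density at most $2/d\leq\eps/2$. So there is a set of regular primes, of lower density at least $\eps/2$, for which $w_f(p)\geq w$ and $\Fr$ moves at least $d/2$ roots of $f$.

Let $p$ be one of these primes. As $\iota$ varies, $(\iota(\alpha),\iota(\beta))$ is uniformly distributed over the $d(d-1)$ ordered pairs of distinct roots of $f$ in $\overline{\Q}_p$. At least $d/2$ of these pairs satisfy $\iota(\beta)=\Fr(\iota(\alpha))$, and for them \eqref{eq:deep} holds by Lemma~\ref{L:Frob}. Thus $\theta_p(\alpha,\beta)\geq1/(2d)$. It follows that \eqref{eq:hyp} holds with $\delta=\eps/(4d)$, and Proposition~\ref{P:Pairs} gives
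\[
|S|\ll_{d,w,\eps}\exp\Big(\frac{6144\,d^2h}{w\eps^2}\Big)\ll_{d,w,\eps}H^{6144\,d/(w\eps^2)}.
\]
Summing over the at most $2H$ values of $c$ proves Theorem~\ref{T:Depth}. \qed

\begin{remark}
Proposition~\ref{P:Pairs} also applies to the pairs $(a,a)$ with $a$ an integer and $\tau_p=1$. It shows that only $O_{w,\eps}(H^{384/(w\eps^2)})$ integers $2\leq a\leq H$ satisfy $a^{p-1}\equiv1\pmod{p^w}$ for a set of primes of lower density at least $\eps$.
\end{remark}

\end{document}
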